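\documentclass[aps,prb,onecolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Markov gap of free fermions is a weighted count of tripartite orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent numerics suggest that the Markov gap of a quenched free-fermion chain
follows, at early times, the number of fermions that cannot be confined to two
of three parties. We prove a corrected form of this relation for every Slater
determinant and every tripartition. Each orbital, filled or empty, is weighted
by its probability $m$ on the party where it is least likely to be found. In an
optimal basis the Markov gap lies between constant multiples of $\sum m$ and
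$\sum m\ln(e/m)$. The constants do not depend on the system size, and both
scalings occur. The total weight is comparable to the least number of particle
and hole excitations above a state with only pairwise entanglement, and to a
closed formula in the correlation matrix. For a filled domain released in an
open chain of length $L$, we then prove that the Markov gap switches on at
$t=L/3$ and is of order $\min(t/L,L)$ at all later times up to any fixed power
of $L$. This establishes the volume law and the time scale $t\sim L^2$ seen in
simulations.
\end{abstract}

\maketitle

\emph{Introduction.}---In an integrable chain driven out of equilibrium, the
entanglement between two regions has a simple reading: it counts the
quasiparticle pairs that they share~\cite{CC}. For three regions one would like
a similar reading of irreducible tripartite entanglement (IrTE), the part that
is absent from \emph{triangle states}, i.e., products of three bipartite states.
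A standard probe of IrTE is the Markov gap~\cite{DF,AR,HPS}, which vanishes
exactly on direct sums of triangle states~\cite{Zou}. That theorem says nothing
about what a nonzero value counts. The Markov gap is a conditional mutual
information, and in general a small conditional mutual information does not
force a state to be close to one for which it vanishes~\cite{ILW}.

Free fermions have recently become the main testing ground. Following
Ref.~\cite{Ber}, Gaudin and Berthi\`ere built a quasiparticle picture for
crystal quenches and found an algebraic criterion for the Markov gap of a Slater
determinant to vanish~\cite{GB}. Witczak-Krempa decided which Gaussian states
can be assembled from bipartite sources, using a norm that does not grow with
the volume~\cite{WK}. The gap has also been related to the number of gapless
modes in two dimensions~\cite{YFD}. Closest to our subject, Zhou, Zhang and
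Zhang~\cite{ZZZ} introduced essential tripartite fermions (ETFs), the filled
orbitals that cannot be rotated onto two parties. They observed numerically, in
several quenches, that the Markov gap follows the number of small singular
values of an associated null matrix. They also reported that the agreement is
lost at long times, and attributed this to holes.

In this Letter we replace that observation by inequalities valid for all Slater
determinants, and use them to control the dynamics. The results are as follows.
(1) The Markov gap is a weighted count of tripartite orbitals, filled and empty,
up to a logarithm that cannot be removed.
(2) Every Slater determinant lies within $O(\cM)$ excitations of a triangle
state, where $\cM$ is its Markov gap.
(3) After a quench from an occupation pattern with $w$ domain walls, the Markov
gap is at most of order $wt/L$.
(4) For the domain-filled state of Ref.~\cite{ZZZ} this rate is attained, from a
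sharp onset time until a volume law is reached at $t\sim L^2$. The volume law
then persists for polynomially long times.
The main inequalities are proved in the End Matter, and their consequences in
the Supplemental Material.

\emph{Systems and the Markov gap}---We consider a Slater determinant
$\ket{\Psi}$ on $L$ modes, divided arbitrarily among parties $A$, $B$ and $C$.
Let $P$ be the projector onto the filled orbitals, $Q_X$ the projector onto the
modes of party $X$, and $P_{XY}=Q_XPQ_Y$. Let $R$ be the restriction of $P$ to
$A\oplus B$. The canonical purification of $\rho_{AB}$ on $ABA^*B^*$ is the
Slater determinant with projector~\cite{BC}
\begin{equation}\label{eq:pur}
\tilde P=\begin{pmatrix}R&D\\ D&1-R\end{pmatrix},\qquad D=\sqrt{R(1-R)} .
\end{equation}
The entropy of a set of modes is the trace of $h(x)=-x\ln x-(1-x)\ln(1-x)$,
evaluated on the restriction of $\tilde P$ to those modes. The Markov gap is
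\begin{equation}\label{eq:M}
\cM=S(AA^*)-S(A)-S(B)+S(AB)=I(A{:}B^*|B).
\end{equation}
We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator or
vector norm. The notation $x\lesssim y$ means that $x$ is at most an absolute
numerical constant times $y$.

For the dynamics we take the setting of Ref.~\cite{ZZZ}: the open chain
\begin{equation}
H=\frac12\sum_{x=1}^{L-1}\big(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x\big),
\end{equation}
cut into consecutive intervals $A,B,C$ of equal length $l_B=L/3$. In the
domain-filled state $\ket{D_B}$, the sites of $B$ are filled and all others are
empty.

\emph{Early-time behavior.}---Let the initial state be any occupation pattern,
and let $w$ be the number of bonds that join a filled site to an empty one. Then
for every $L$ and every $t\ge0$,
\begin{equation}\label{eq:speed}
\cM(t)\lesssim \frac{w\,t}{L}.
\end{equation}
Each domain wall thus supplies, on average, at most a bounded amount of Markov
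gap per traversal of the chain. A state with a bounded number of walls needs a
time of order $L^2$ to reach a volume law.

For $\ket{D_B}$ and any fixed $\epsilon>0$, the gap is exponentially small in
$L$ throughout $0\le t\le(1-\epsilon)l_B$. Together with the next result, this
proves the onset time $t_*=l_B$ proposed in Ref.~\cite{ZZZ}.

\emph{Long-time behavior}---For $\ket{D_B}$, Eq.~\eqref{eq:speed} has a matching
lower bound. For every $\epsilon>0$ and $p\ge2$ there are $c>0$ and $L_0$ such
that
\begin{equation}\label{eq:growth}
c\,\min\Big(\frac tL,L\Big)\le\cM(t)\lesssim\min\Big(\frac tL,L\Big)
\qquad\text{for all } L\ge L_0,\quad (1+\epsilon)l_B\le t\le L^p .
\end{equation}
No time average is taken. Some upper limit on $t$ is necessary, because a finite
chain eventually returns arbitrarily close to its initial state.
Equations~\eqref{eq:speed} and \eqref{eq:growth} hold for the Markov gap of any
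pair of parties. Both follow from the static inequalities to which we now turn.

\emph{Tripartite entanglement structure}---An \emph{orbital basis} of
$\ket{\Psi}$ is an orthonormal basis $\{f_q\}_{q=1}^L$ of eigenvectors of $P$,
so that each $f_q$ is either filled or empty. We define the tripartite weight of
an orbital, and of the state, by
\begin{equation}\label{eq:W}
m(f)=\min_{X\in\{A,B,C\}}\|Q_Xf\|^2,\qquad
\cW=\min_{\{f_q\}}\sum_{q=1}^L m(f_q).
\end{equation}
In this language, the ETF number $n_3$ of Ref.~\cite{ZZZ} is the least possible
number of filled orbitals with $m\neq0$. Equation~\eqref{eq:W} makes two
changes: it weights the orbitals, and it treats particles and holes alike.

Two other quantities turn out to be equivalent to $\cW$. The first is
operational. In a Gaussian triangle state, the mode space of each party splits
into two orthogonal parts, one for each of its links, and the projector
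$P_\triangle$ is block diagonal over the links $AB$, $BC$ and $CA$. The mean
number of particles and holes in $\ket{\Psi}$ relative to such a Fermi sea is
$\Tr[P(1-P_\triangle)+(1-P)P_\triangle]=\|P-P_\triangle\|_2^2$. We denote its
minimum over $P_\triangle$ by $\cD$.

The second needs no optimization. Let $\{X,Y,Z\}=\{A,B,C\}$, and let $\lambda_i$
and $\ket{i}$ be the eigenvalues and eigenvectors of $P$ restricted to
$X\oplus Y$. For a symmetric kernel $g$ put
\begin{equation}\label{eq:avg}
\langle g\rangle_Z=\frac12\sum_{i,j}|\bra{i}Q_X\ket{j}|^2\,g(\lambda_i,\lambda_j).
\end{equation}
If $g$ vanishes on the diagonal, this is unchanged when $X$ and $Y$ are
exchanged. We define
\begin{equation}\label{eq:K}
\cK=\cK_A+\cK_B+\cK_C,\qquad \cK_Z=\langle\kappa\rangle_Z,\qquad
\kappa=(\lambda-\lambda')^2\,\frac{1-\sigma}{\sigma},\qquad
\sigma=\lambda+\lambda'-2\lambda\lambda',
\end{equation}
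with $\kappa=0$ when $\sigma=0$.

Our main result is the following. \emph{For every Slater determinant, every
tripartition and every orbital basis $\{f_q\}$,}
\begin{equation}\label{eq:main}
\frac{\cW}{28080}\le\frac{\cK}{780}\le\cM\lesssim
\sum_q m(f_q)\ln\frac{e}{m(f_q)},
\end{equation}
\emph{and}
\begin{equation}\label{eq:equiv}
\frac{\cW}{36}\le\cK\le\cD\lesssim\cW .
\end{equation}
We have not optimized the constants. What matters is that they depend neither on
the number of modes nor on the entanglement spectrum.

Concavity turns Eq.~\eqref{eq:main} into
\begin{equation}\label{eq:WL}
\cW\lesssim\cM\lesssim\cW\ln(eL/\cW).
\end{equation}
Since $\cW$ is symmetric in the parties, the Markov gaps of the three pairs are
either all extensive or all subextensive. They are extensive exactly when, in
every orbital basis, a finite fraction of the orbitals has a finite weight on
all three parties. At the other extreme, the structure theorem of
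Ref.~\cite{Zou} is stable for Slater determinants. There is a triangle state
with
\begin{equation}\label{eq:fid}
1-|\braket{\Psi_\triangle|\Psi}|^2\le\cD\lesssim\cM ,
\end{equation}
however large the system and its bipartite entanglement may be.

We also obtain
\begin{equation}\label{eq:cor}
\cM\lesssim n_3,\qquad
\|P_{XY}P_{YZ}\|_2^2\le\tfrac12\cK_Y\le189\,\cM,\qquad
|\langle N_AN_BN_C\rangle_c|\le\frac{\cK}{\sqrt2}\lesssim\cM .
\end{equation}
The first inequality is the half of the proportionality suggested in
Ref.~\cite{ZZZ} that holds in general. The second is a quantitative form of the
result of Ref.~\cite{GB} that the products $P_{XY}P_{YZ}$ vanish when $\cM=0$.
In the third, $N_X$ is the particle number of $X$. Its joint cumulant, studied
for Fermi liquids in Ref.~\cite{TCK}, therefore gives a lower bound on the
Markov gap of a Slater determinant from particle counting alone.

\emph{Sharpness of the bounds}---Consider one fermion in three modes, with
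probabilities $(a,b,c)$ on the three parties. Equation~\eqref{eq:pur} gives (see
also Ref.~\cite{GB})
\begin{equation}
\cM=2h(\nu)-h(a)-h(b)+h(c),\qquad \nu(1-\nu)=\frac{ab}{a+b}.
\end{equation}
For $(1-2\epsilon,\epsilon,\epsilon)$ one finds
$\cM=2\epsilon\ln2+O(\epsilon^2)$, while the filled orbital has weight
$\epsilon$. The lower bound in Eq.~\eqref{eq:main} is then of the right order.
For $(\frac{1-\epsilon}2,\frac{1-\epsilon}2,\epsilon)$ one finds
$\cM=\epsilon\ln(1/\epsilon)+O(\epsilon^2)$, and there is an orbital basis with
weights $\epsilon$, $\epsilon/2$ and $0$. Now the upper bound is of the right
order. Hence no nonnegative function of the weights, summed over an optimal
basis, can match $\cM$ within constant factors.

In both examples $n_3=1$ and the null matrix of Ref.~\cite{ZZZ} has one zero
singular value, although $\cM\to0$. An unweighted count therefore cannot bound
the Markov gap from below.

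\emph{Conclusions}---For Slater determinants the value of the Markov gap has a
definite meaning. Up to constants and an unavoidable logarithm, it is the total
weight of the orbitals that must extend over all three parties. Equivalently, it
is the number of excitations that separate the state from pairwise entanglement.
This gives the onset time, the linear growth and the volume law of the
domain-filled quench.

Our results fix orders of magnitude. They do not give the heights of the
individual steps or the saturation density seen in Ref.~\cite{ZZZ}, and the
constant $c$ in Eq.~\eqref{eq:growth} comes from a compactness argument.
Interacting chains are not covered.

\begin{thebibliography}{99}
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{DF} S. Dutta and T. Faulkner, J. High Energy Phys. 03 (2021) 178.
\bibitem{AR} C. Akers and P. Rath, J. High Energy Phys. 04 (2020) 208.
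\bibitem{HPS} P. Hayden, O. Parrikar, and J. Sorce, J. High Energy Phys. 10
(2021) 047.
\bibitem{Zou} Y. Zou, K. Siva, T. Soejima, R. S. K. Mong, and M. P. Zaletel,
Phys. Rev. Lett. \textbf{126}, 120501 (2021).
\bibitem{ILW} B. Ibinson, N. Linden, and A. Winter, Commun. Math. Phys.
\textbf{277}, 289 (2008).
\bibitem{Ber} C. Berthi\`ere, Tripartite entanglement dynamics following a
quantum quench, arXiv:2408.12533.
\bibitem{GB} P. Gaudin and C. Berthi\`ere, Multipartite entanglement structure
of crystal quenches, arXiv:2611.30795.
\bibitem{WK} W. Witczak-Krempa, Fermion network entanglement and its Gaussian
solution, arXiv:2612.27185.
\bibitem{YFD} H. Yang, G. Falstin, and Z. Dai, Tripartite entanglement for
two-dimensional gapless fermions, arXiv:2612.23129.
\bibitem{ZZZ} Z. Zhou, R. Zhang, and Y.-X. Zhang, Operational meaning of Markov
gap in tripartite entanglement of quantum dynamics, arXiv:2607.08615.
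\bibitem{BC} P. Bueno and H. Casini, J. High Energy Phys. 05 (2020) 103.
\bibitem{TCK} P. M. Tam, M. Claassen, and C. L. Kane, Phys. Rev. X \textbf{12},
031022 (2022).
\bibitem{AHP} K. Audenaert, F. Hiai, and D. Petz, Acta Math. Hungar.
\textbf{128}, 386 (2010).
\bibitem{CL} H.-C. Cheng and P.-C. Liu, Multiple quantum hypothesis testing:
one-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246.
\bibitem{Wannier} S. Kivelson, Phys. Rev. B \textbf{26}, 4269 (1982); R. Resta,
Phys. Rev. Lett. \textbf{80}, 1800 (1998).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1
(1970).
\bibitem{Davies} E. B. Davies, J. London Math. Soc. (2) \textbf{37}, 148 (1988).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, New
York, 1970).
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of
Sequences} (Wiley, New York, 1974).
\end{thebibliography}

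\section*{End Matter}

Throughout, $d=\sqrt{\lambda(1-\lambda)}$ and $d'=\sqrt{\lambda'(1-\lambda')}$.
The identities $\sigma=d^2+d'^2+(\lambda-\lambda')^2$ and
$\sigma^2=(\lambda-\lambda')^2+4d^2d'^2$ give
\begin{equation}\label{eq:kappa}
\kappa=d^2+d'^2-\frac{4d^2d'^2}{\sigma}
=(d-d')^2+2dd'\Big(1-\frac{2dd'}{\sigma}\Big).
\end{equation}
If a real function $F$ is applied to the restriction of $P$ to $X\oplus Y$, the
off-diagonal block of the result obeys
\begin{equation}\label{eq:block}
\|Q_XFQ_Y\|_2^2=\tfrac12\|[Q_X,F]\|_2^2
=\big\langle[F(\lambda)-F(\lambda')]^2\big\rangle_Z .
\end{equation}

\subsection*{Lower Bound on the Markov Gap}

Here we prove $\cK_C\le24\cM$ and $\cK_A,\cK_B\le378\cM$, which add up to
$\cK\le780\cM$.

We first write the entropy through determinants, a device used for strong
subadditivity in Ref.~\cite{AHP}:
\begin{equation}
h(x)=\int_0^\infty\Big[\ln\frac{(x+s)(1-x+s)}{s^2}-\frac1{1+s}\Big]ds-1 .
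\end{equation}
Below, $\int dz$ runs over real $z\notin[0,1]$, and $s$ is the distance from $z$
to $[0,1]$, so that $z=-s$ or $z=1+s$. Put $\Sigma=|\tilde P-z|=\pm(\tilde P-z)$.
The $x$-independent terms cancel in Eq.~\eqref{eq:M}, leaving
\begin{equation}\label{eq:logdet}
\cM=\int dz\,\ln\frac{\det\Sigma|_{AB}\,\det\Sigma|_{BB^*}}
{\det\Sigma|_{B}\,\det\Sigma|_{ABB^*}} .
\end{equation}
Take the Schur complement of $B$ in $\Sigma|_{ABB^*}$. It is positive definite,
and its diagonal blocks $E_A$ and $E_{B^*}$ have spectra in $[s,1+s]$. Its
off-diagonal block is $\pm\Delta(z)$, where
\begin{equation}\label{eq:Delta}
\Delta(z)=D_{AB}-\Xi(z)D_{BB},\qquad \Xi(z)=P_{AB}(P_{BB}-z)^{-1},
\end{equation}
and $D_{XY}=Q_XDQ_Y$. With $K=E_A^{-1/2}\Delta E_{B^*}^{-1/2}$, the integrand in
Eq.~\eqref{eq:logdet} equals $-\ln\det(1-KK^\dagger)\ge\|K\|_2^2$. (The same
calculation gives strong subadditivity for any three orthogonal sets of modes.)
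Block inversion of $R-z$ shows that $\Delta=\pm E_AQ_A(R-z)^{-1}DQ_B$. We thus
have two bounds,
\begin{equation}\label{eq:two}
\cM\ge\int dz\,\frac{s}{1+s}\,\|Q_A(R-z)^{-1}DQ_B\|_2^2,\qquad
\cM\ge\int\frac{dz}{(1+s)^2}\,\|\Delta(z)\|_2^2 .
\end{equation}

\emph{The traced-out party.} Apply Eq.~\eqref{eq:block} to the first bound. We
have
\begin{equation}
\frac{d}{\lambda-z}-\frac{d'}{\lambda'-z}
=\frac{(d-d')(\frac12-z)+g}{(\lambda-z)(\lambda'-z)},\qquad
g=d(\lambda'-\tfrac12)-d'(\lambda-\tfrac12).
\end{equation}
The denominator is at most $(1+s)^2$. When the squared numerators at $z=-s$ and
$z=1+s$ are added, the cross terms cancel. Since
$\int_0^\infty s(s+\frac12)^2(1+s)^{-5}ds=\frac{17}{48}$ and
$\int_0^\infty s(1+s)^{-5}ds=\frac1{12}$,
\begin{equation}\label{eq:first}
\cM\ge\big\langle\tfrac{17}{24}(d-d')^2+\tfrac16g^2\big\rangle_C,
\qquad\text{and in particular}\qquad \|D_{AB}\|_2^2\le\tfrac32\cM .
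\end{equation}
Write $\lambda=(1-\cos\theta)/2$ with $\theta\in[0,\pi]$, and set
$u=\sin\theta\sin\theta'$ and $v=1-\cos(\theta-\theta')$. Then
$16g^2=v(2-v)$, $2dd'=u/2$, $\sigma=(u+v)/2$ and $0\le u\le1-v/2$. By
Eq.~\eqref{eq:kappa},
\begin{equation}
\kappa-(d-d')^2=\frac{uv}{2(u+v)}\le\frac{v(1-v/2)}{2(1+v/2)}\le4g^2 .
\end{equation}
Comparison with Eq.~\eqref{eq:first} gives $\cK_C\le24\cM$.

\emph{The retained parties.} Define
\begin{equation}
J=\int\frac{dz}{(1+s)^2}\,\|\Xi(z)P_{BC}\|_2^2 .
\end{equation}
We show that $J\le9\cM$ and $\cK_B\le42J$.

From $P^2=P$ we have $P_{BC}P_{CB}=Q_BD^2Q_B=D_{BB}^2+D_{BA}D_{AB}$, so
$\|\Xi P_{BC}\|_2^2=\|\Xi D_{BB}\|_2^2+\|\Xi D_{BA}\|_2^2$. The measure
$dz/(1+s)^2$ has mass $2$. By Eq.~\eqref{eq:Delta}, the second bound in
Eq.~\eqref{eq:two} and the triangle inequality, the first term contributes at
most $(\sqrt\cM+\sqrt2\|D_{AB}\|_2)^2$ to $J$. For the second term, use
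$P_{BA}P_{AB}\le P_{BB}(1-P_{BB})$ and
\begin{equation}\label{eq:unit}
\int dz\,\frac{d^2}{(\lambda-z)^2}=1\qquad(0<\lambda<1).
\end{equation}
These give $\int dz\,\Xi^\dagger\Xi\le1$, so the second term contributes at most
$\|D_{AB}\|_2^2$. By Eq.~\eqref{eq:first},
$J\le[(1+\sqrt3)^2+\frac32]\cM\le9\cM$.

Next let $R'$ be the restriction of $P$ to $A\oplus C$, and let
$V=P_{BA}+P_{BC}$. Again from $P^2=P$,
\begin{equation}\label{eq:V}
P_{BB}V=V(1-R'),\qquad V^\dagger V=R'(1-R'),\qquad VV^\dagger=P_{BB}(1-P_{BB}).
\end{equation}
Hence $\Xi(z)P_{BC}=-Q_AF_{1-z}(R')Q_C$, where $F_z(\lambda)=d^2/(\lambda-z)$.
The measure is invariant under $z\to1-z$, so
\begin{equation}\label{eq:J}
J=\Big\langle\int\frac{dz}{(1+s)^2}\,[F_z(\lambda)-F_z(\lambda')]^2\Big\rangle_B .
\end{equation}

Dropping the factor $(1+s)^{-2}$ increases this integral by at most a factor
$14$. To see this for $z=-s$, put $r=s/(1+s)$, so that $ds/(1+s)^2=dr$ and
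$ds=dr/(1-r)^2$. Then
\begin{equation}
F_z(\lambda)-F_z(\lambda')=-(1-r)\,
\frac{(\lambda-\lambda')\,[\lambda\lambda'-(1-\lambda)(1-\lambda')r]}
{[\lambda+(1-\lambda)r]\,[\lambda'+(1-\lambda')r]} .
\end{equation}
Its square has the form $(1-r)^2\ell(r)^2\varrho(r)$, with $\ell$ affine and
$\varrho\ge0$ nonincreasing. The claim is therefore
$\int_0^1\ell^2\varrho\,dr\le14\int_0^1(1-r)^2\ell^2\varrho\,dr$. For
$\varrho=1$ and $\ell=\alpha+\beta(1-r)$, the right side minus the left side is
$\frac{11}3\alpha^2+6\alpha\beta+\frac{37}{15}\beta^2\ge0$. Rescaling, together
with $1-r\ge1-r/r_0$, gives the claim when $\varrho$ is the indicator of
$[0,r_0]$. Every nonincreasing $\varrho$ is a positive superposition of such
indicators. The branch $z=1+s$ follows by sending $\lambda,\lambda'$ to
$1-\lambda,1-\lambda'$.

The integral without that factor is elementary. If $dd'=0$, it equals
$d^2+d'^2=\kappa$ by Eq.~\eqref{eq:unit}. Otherwise define $y$ by
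$e^{2y}=\lambda(1-\lambda')/[\lambda'(1-\lambda)]$, so that
$\lambda-\lambda'=2dd'\sinh y$ and $\sigma=2dd'\cosh y$. Then
\begin{equation}
\int dz\,[F_z(\lambda)-F_z(\lambda')]^2
=(d-d')^2+2dd'\Big(1-\frac{y}{\sinh y}\Big)
\ge(d-d')^2+\frac{2dd'}3\Big(1-\frac1{\cosh y}\Big)\ge\frac\kappa3 .
\end{equation}
The first inequality is $2\sinh y+\tanh y\ge3y$ for $y\ge0$, which follows by
differentiation and the inequality of arithmetic and geometric means. Thus
$\cK_B\le42J\le378\cM$. Since $\cM$ is symmetric in $A$ and $B$, the same bound
holds for $\cK_A$.

\subsection*{Construction of the Orbitals}

Here we prove $\cK\le\cD$ and $\cW\le36\cK$. Order the parties cyclically, and
let $X^-$ and $X^+$ be the predecessor and successor of $X$. We claim that
\begin{equation}\label{eq:var}
\cK_X=\min_Y\Big\{\|YP_{XX^-}\|_2^2+\|(1-Y)P_{XX^+}\|_2^2
+\tfrac12\|[Y,P_{XX}]\|_2^2\Big\},
\end{equation}
where $Y$ ranges over Hermitian matrices on $X$. Such a $Y$ is a soft assignment
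of the modes of $X$ to its two links. This quadratic relaxation is similar in
spirit to the harmonic-mean bound in hypothesis testing~\cite{CL}.

Take $X=B$ and $\Gamma=P_{BC}P_{CB}$. In an eigenbasis of $P_{BB}$, the
expression in braces is
$\Tr\Gamma-2\Tr\Gamma Y+\frac12\sum_{ij}\sigma_{ij}|Y_{ij}|^2$. Its minimum is
$\Tr\Gamma-2\sum_{ij}|\Gamma_{ij}|^2/\sigma_{ij}$, where only eigenvectors with
$d_i\ne0$ contribute. By Eq.~\eqref{eq:V}, the vectors $V^\dagger\ket{i}/d_i$
are orthonormal eigenvectors of $R'$ with eigenvalues $1-\lambda_i$, and the
remaining eigenvectors of $R'$ have $d=0$. In that basis
$\Gamma_{ij}=d_id_j(Q_C)_{ij}$. Using $(Q_C)_{ii}=\sum_j|(Q_C)_{ij}|^2$, the
minimum becomes
$\frac12\sum_{ij}|(Q_C)_{ij}|^2(d_i^2+d_j^2-4d_i^2d_j^2/\sigma_{ij})$. By
Eq.~\eqref{eq:kappa} this is $\cK_B$, which proves Eq.~\eqref{eq:var}.

Given a triangle state $P_\triangle$, let $Y$ project onto the part of $X$ that
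is linked to $X^+$. The terms of Eq.~\eqref{eq:var}, for the three parties, are
then the squared norms of disjoint blocks of $P$ in which $P_\triangle$
vanishes. Hence $\cK\le\cD$.

Now let $Y_X$ be minimizers. We may take $0\le Y_X\le1$, because clipping the
eigenvalues increases none of the three terms. For the last term this uses the
fact that $\|[F(Y),O]\|_2\le\|[Y,O]\|_2$ for any $1$-Lipschitz function $F$, as
one sees in an eigenbasis of $Y$. Define the unitary
\begin{equation}
N=\bigoplus_X N_X,\qquad N_X=\exp\Big[\frac{2\pi i}3(j_X+Y_X)\Big],\qquad
(j_A,j_B,j_C)=(0,1,2).
\end{equation}
The spectrum of $N_X$ lies in an arc $I_X$ of angle $2\pi/3$, and the three arcs
cover the circle. If $\omega$ is the common endpoint of $I_X$ and $I_{X'}$, the
corresponding block of $[N,P]$ is $(N_X-\omega)P_{XX'}-P_{XX'}(N_{X'}-\omega)$.
Each of these two terms has a Hilbert--Schmidt norm at most $2\pi/3$ times one
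of the first two norms in Eq.~\eqref{eq:var}. Adding all blocks gives
\begin{equation}
\|[N,P]\|_2^2\le\Big(\frac{2\pi}3\Big)^2\sum_X\Big\{4\|Y_XP_{XX^-}\|_2^2
+4\|(1-Y_X)P_{XX^+}\|_2^2+\|[Y_X,P_{XX}]\|_2^2\Big\}\le18\cK .
\end{equation}

We now treat $N$ as a periodic position operator and construct its Wannier
functions~\cite{Wannier}. Let $N'=PNP+(1-P)N(1-P)$. In finite dimensions
$N'=U|N'|$, with a unitary $U$ that commutes with $P$. We have
$\|N-N'\|_2=\|[N,P]\|_2$ and
\begin{equation}
\|U-N'\|_2^2=\Tr(1-|N'|)^2\le\Tr(1-|N'|^2)=\|[N,P]\|_2^2 .
\end{equation}
The matrices $N-N'$ and $U-N'$ occupy different blocks with respect to $P$, so
$\|N-U\|_2^2\le36\cK$.

Let $\{f_q\}$ be a joint eigenbasis of $U$ and $P$, with $Uf_q=u_qf_q$. Choose
$X$ such that $-u_q\in I_X$. Every point of $I_X$ is then at distance at least
$1$ from $u_q$. As in the Davis--Kahan argument~\cite{DK},
\begin{equation}
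m(f_q)\le\|Q_Xf_q\|^2\le\|(N-u_q)f_q\|^2=\|(N-U)f_q\|^2 .
\end{equation}
Summing over $q$ gives $\cW\le36\cK$.

\subsection*{Upper Bound on the Markov Gap}

Let $\eta(x)=x\ln(e/x)$ for $0\le x\le1$ and $\eta(x)=1$ for $x>1$. This
function is concave and nondecreasing. For a matrix $T$ with singular values
$s_1\ge s_2\ge\cdots$, put $\Phi(T)=\sum_j\eta(s_j^2)$. We prove that any three
projectors $\Pi_A,\Pi_B,\Pi_C$ that sum to $1$ and commute with $P$ satisfy
\begin{equation}\label{eq:upper}
\cM\lesssim\Phi_0\equiv\sum_X\Phi(Q_X\Pi_X),\qquad
\cD\lesssim\sum_X\|Q_X\Pi_X\|_2^2 .
\end{equation}
This completes Eqs.~\eqref{eq:main} and \eqref{eq:equiv}. Indeed, assign each
$f_q$ to a party on which its weight is smallest, and let $\Pi_X$ project onto
the orbitals assigned to $X$. The weights $m(f_q)$ are the diagonal entries of
$\Pi_XQ_X\Pi_X$. The second sum in Eq.~\eqref{eq:upper} is thus $\sum_qm(f_q)$,
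and concavity gives $\Phi_0\le\sum_q\eta(m(f_q))$.

We need three properties of $\Phi$.

(i) It is invariant under adjoints and does not increase when $T$ is multiplied
by a contraction.

(ii) $\Phi(T_1+T_2)\le8[\Phi(T_1)+\Phi(T_2)]$. This follows from
$s_{2j-1}(T_1+T_2)\le s_j(T_1)+s_j(T_2)$. It holds for any sum
$\sum_j\varphi(s_j)$ in which $\varphi\ge0$ is nondecreasing and
$\varphi(2s)\le4\varphi(s)$.

(iii) $\Phi(|T_1|-|T_2|)\lesssim\Phi(T_1-T_2)$ for contractions $T_1,T_2$, where
$|T|=\sqrt{T^\dagger T}$.

For (iii) we use a theorem of Davies~\cite{Davies}: for $1<p<\infty$ there is a
constant $\gamma_p$, independent of the dimension, such that
$\||T_1|-|T_2|\|_p\le\gamma_p\|T_1-T_2\|_p$. (The Hermitian case implies the
general one by passing to
$\big(\begin{smallmatrix}0&T^\dagger\\T&0\end{smallmatrix}\big)$.) For
$0<u\le1$, split $T_1-T_2=T_>+T_<$ into the parts with singular values above $u$
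and at most $u$. Then $|T_1|-|T_2|=Z_1+Z_2$, with $Z_1=|T_1|-|T_2+T_<|$ and
$Z_2=|T_2+T_<|-|T_2|$. Let $\varphi_u(s)=\min(s^2,u^{1/2}s^{3/2})$. By (ii) and
Davies' theorem for $p=3/2$ and $p=2$,
\begin{align}
\sum_j\varphi_u\big(s_j(|T_1|-|T_2|)\big)
&\lesssim u^{1/2}\|Z_1\|_{3/2}^{3/2}+\|Z_2\|_2^2\nonumber\\
&\lesssim u^{1/2}\|T_>\|_{3/2}^{3/2}+\|T_<\|_2^2
=\sum_j\varphi_u\big(s_j(T_1-T_2)\big).
\end{align}
The integral $\int_0^1\varphi_u(s)\,du/u$ equals $s^2(2-\ln s)$ for $s\le1$ and
$2s^{3/2}$ for $s\ge1$. It is within constant factors of $\eta(s^2)$ for
$0\le s\le2$. Integration over $u$ therefore proves (iii).

Write $T_1\approx T_2$ if $\Phi(T_1-T_2)\lesssim\Phi_0$. By (i) and (ii), this
relation survives a bounded number of additions and of multiplications by
contractions. By definition $Q_X\Pi_X\approx0$. For $X\ne Y$ it follows that
$Q_X\Pi_XQ_Y\approx0$ and $Q_X\Pi_YQ_Y\approx0$. The same is then true for the
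third projector, because the three sum to $1$. Thus $[Q_X,\Pi_Z]\approx0$ for
all $X$ and $Z$.

If $0\le E\le1$ and $\Theta$ is its spectral projector on $(\frac12,1]$, then
$|E-\Theta|\le2(E-E^2)$. Apply this rounding to $E=Q_X\Pi_{X^+}Q_X$, for which
$E-E^2\approx0$. We obtain projectors $\Theta_X\le Q_X$ with
$\Theta_X\approx Q_X\Pi_{X^+}$. Define
\begin{equation}
\Pi_A'=\Theta_C+(Q_B-\Theta_B),\qquad \Pi_B'=\Theta_A+(Q_C-\Theta_C),\qquad
\Pi_C'=\Theta_B+(Q_A-\Theta_A).
\end{equation}
These projectors describe the links $BC$, $CA$ and $AB$. They sum to $1$,
commute with every $Q_Y$, and obey $Q_X\Pi_X'=0$ and $\Pi_X'\approx\Pi_X$. In
particular $[\Pi'_X,P]\approx0$.

Rounding $E=\sum_X\Pi'_XP\Pi'_X\approx P$ in the same way gives a triangle state
$P_\triangle\approx P$. So far we have used only (i) and (ii), which also hold
for $\|\cdot\|_2^2$ in place of $\Phi$. This proves the second bound in
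Eq.~\eqref{eq:upper}.

For the first bound, note that $D=|T|$ with $T=P_{CA}+P_{CB}$. The unitary
$O=1-2\Pi'_X$ satisfies $ORO\approx R$ and $OTO\approx T$. By (iii),
$ODO=|OTO|\approx D$. Moreover, $D\Pi'_C$ has the same singular values as
$T\Pi_C'$, and $T\Pi_C'\approx Q_C\Pi'_CP(Q_A+Q_B)=0$. Hence
\begin{equation}\label{eq:comm}
[\Pi_X',R]\approx0,\qquad[\Pi_X',D]\approx0,\qquad D\Pi_C'\approx0 .
\end{equation}
Let $B_1$ be the range of $\Theta_B$ and $B_2$ its complement in $B$. Let
$A_1^*$ be the copy in $A^*$ of the range of $\Theta_A$. The projector $\Omega$
onto $AB_1A_1^*$ acts as $\Pi'_B+\Pi'_C$ on $AB$ and as $\Pi'_B$ on $A^*B^*$. Up
to signs and adjoints, the blocks of $[\Omega,\tilde P]$ are
\begin{equation}
[\Pi'_B+\Pi'_C,R],\qquad[\Pi'_B,R],\qquad[\Pi'_B,D]+\Pi'_CD .
\end{equation}
By Eq.~\eqref{eq:comm}, $[\Omega,\tilde P]\approx0$. Strong subadditivity and
the purity of the canonical purification give
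\begin{equation}
\cM=I(A{:}B^*|B_1B_2)\le I(AB_1{:}B_2B^*)\le2S(AB_1A_1^*).
\end{equation}
Each eigenvalue $\nu$ of $\tilde P$ restricted to $AB_1A_1^*$ satisfies
$\nu(1-\nu)=s^2$, where $s$ is the corresponding singular value of
$(1-\Omega)\tilde P\Omega$. Since
$h(\nu)\le\eta(\min\{\nu,1-\nu\})\le2\eta(s^2)$, we conclude that
$\cM\le4\Phi([\Omega,\tilde P])\lesssim\Phi_0$.

\clearpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S-\Roman{section}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Consequences of the Main Inequalities}

\emph{Fidelity.} The operator that counts particles and holes relative to
$P_\triangle$ has nonnegative integer eigenvalues, and its kernel is spanned by
$\ket{\Psi_\triangle}$. Its mean is therefore at least
$1-|\braket{\Psi_\triangle|\Psi}|^2$. This proves Eq.~\eqref{eq:fid}.

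\emph{Number of ETFs.} Choose filled orbitals of which only $n_3$ have
$m\neq0$, and assign each of the others to a link that contains its support. Two
orbitals on different links have only one party in common, so their components
in that party are orthogonal. As noted in Ref.~\cite{ZZZ}, filling only these
orbitals gives a triangle state. Its empty space is a sum of three subspaces,
one on each link. Requiring orthogonality to the $n_3$ remaining filled orbitals
removes at most $n_3$ dimensions from each. Hence $\ket{\Psi}$ has an orbital
basis with at most $3n_3$ nonzero weights, and Eq.~\eqref{eq:main} gives
$\cM\lesssim n_3$.

\emph{Products and cumulant.} Let $Y$ minimize Eq.~\eqref{eq:var} for $B$, and
write
\begin{equation}
P_{AB}P_{BC}=(P_{AB}Y)P_{BC}+P_{AB}[(1-Y)P_{BC}].
\end{equation}
The norms $\alpha=\|P_{AB}Y\|_2$ and $\beta=\|(1-Y)P_{BC}\|_2$ satisfy
$\alpha^2+\beta^2\le\cK_B$. Off-diagonal blocks of a projector have operator
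norm at most $\frac12$, so
$\|P_{AB}P_{BC}\|_2^2\le(\alpha+\beta)^2/4\le\cK_B/2$. The other parties are
treated in the same way. By Wick's theorem,
$\langle N_AN_BN_C\rangle_c=2\operatorname{Re}\Tr P_{AB}P_{BC}P_{CA}$. The same
splitting gives
\begin{equation}
|\Tr P_{AB}P_{BC}P_{CA}|\le\alpha\|P_{BC}P_{CA}\|_2+\beta\|P_{CA}P_{AB}\|_2
\le\sqrt{\cK_B(\cK_A+\cK_C)/2}\le\frac{\cK}{2\sqrt2}.
\end{equation}
This completes the proof of Eq.~\eqref{eq:cor}.

\section{Growth Rate and Onset Time}

From now on $H$ denotes the single-particle hopping matrix,
$P(t)=e^{-iHt}P_0e^{iHt}$, and $\delta=\pi/(L+1)$.

\subsection{Unfolding the Chain}

The open chain is the restriction of a ring of $2(L+1)$ sites to wavefunctions
that are odd under $x\to-x$. We extend the initial pattern evenly, giving the
sites $0$ and $L+1$ the occupation of their neighbors. The ring then has $2w$
walls.

Let $\chi_A,\chi_B,\chi_C$ be the indicators of the points $e^{i\theta}$ with
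$|\theta|$ in $[0,\pi/3)$, $[\pi/3,2\pi/3)$ and $[2\pi/3,\pi]$, respectively.
Then $Q_X=\chi_X(e^{i\delta x})$. On the ring $H=\cos\hat k$, and
$e^{i\delta x}$ shifts the momentum $\hat k$ by $\delta$. This gives the exact
formula
\begin{equation}\label{eq:Wt}
W\equiv e^{iHt}e^{i\delta x}e^{-iHt}
=e^{i\delta x}\exp[-i\zeta\sin(\hat k+\delta/2)],\qquad \zeta=2t\sin(\delta/2).
\end{equation}

\subsection{Upper Bound on the Growth}

The function $G=\cos\delta x$ exceeds $\frac12$ on $A$ and is below $-\frac12$
on $C$. With $P=P(t)$, put $G'=PGP+(1-P)G(1-P)$. Let $\Pi_A$ be the spectral
projector of $G'$ on $(-\infty,0]$, and set $\Pi_C=1-\Pi_A$ and $\Pi_B=0$.
Differentiating $e^{-sG}Q_A\Pi_Ae^{sG'}$ with respect to $s$ shows that
\begin{equation}
Q_A\Pi_A=\int_0^\infty e^{-sG}Q_A(G-G')\Pi_Ae^{sG'}\,ds .
\end{equation}
Hence $\|Q_A\Pi_A\|_1\le2\|G-G'\|_1=2\|[G,P]\|_1$, and likewise for $C$. Since
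$\eta(s^2)\le2s$, Eq.~\eqref{eq:upper} gives $\cM\lesssim\|[G,P(t)]\|_1$.

The operator $\sin(\hat k+\delta/2)$ is a nearest-neighbor hopping with
amplitudes of modulus $\frac12$. Each wall contributes at most $1$ to the trace
norm of its commutator with $P_0$. Since $e^{i\delta x}$ commutes with $P_0$,
\begin{equation}
\|[G,P(t)]\|_1\le\|[W,P_0]\|_1\le\zeta\,\|[\sin(\hat k+\delta/2),P_0]\|_1
\le2w\zeta\le\frac{2\pi wt}{L+1}.
\end{equation}
This proves Eq.~\eqref{eq:speed}. Together with $\cM\lesssim L$, it also proves
the upper bound in Eq.~\eqref{eq:growth}.

\subsection{Before the Onset}

For $\mu>0$, the anti-Hermitian part of $e^{-\mu x}He^{\mu x}$ has norm at most
$\sinh\mu$. Hence $\|Q_Ae^{\pm iHt}Q_C\|\le e^{t\sinh\mu-\mu l_B}$. For
$P_0=Q_B=1-Q_A-Q_C$ this implies $\|P_{AC}(t)\|\le2e^{t\sinh\mu-\mu l_B}$. For
$t\le(1-\epsilon)l_B$ and small enough $\mu$, the right side is exponentially
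small in $L$.

Choosing $Y=0$ or $Y=1$ in Eq.~\eqref{eq:var} gives
$\cK_A,\cK_C\le\|P_{AC}\|_2^2$. Since $\sigma\ge|\lambda-\lambda'|$, the
Cauchy--Schwarz inequality and Eq.~\eqref{eq:block} give
$\cK_B\le\langle|\lambda-\lambda'|\rangle_B\le\sqrt L\,\|P_{AC}\|_2$. By
Eqs.~\eqref{eq:equiv} and \eqref{eq:WL}, $\cM$ is exponentially small.

\section{Lower Bound for the Domain-Filled State}

Let $T=P_{AB}(t)P_{BC}(t)$. By Eq.~\eqref{eq:cor}, the lower bound in
Eq.~\eqref{eq:growth} follows once it is proved for $\|T\|_2^2$.

\subsection{A Single Domain Wall}\label{sec:hardy}

Let $P_+$ be the Hardy projector on $L^2$ of the circle or of the line, that is,
the momentum representation of the projector onto a half-line. Let
$Q_A,Q_B,Q_C$ multiply by the indicators of three disjoint sets of positive
measure. We claim that $Q_AP_+Q_BP_+Q_C\neq0$.

We use the classical uniqueness theorem for Hardy spaces~\cite{Duren}: a nonzero
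function in the range of $P_+$, or of $1-P_+$, cannot vanish on a set of
positive measure. Suppose that $g=Q_Cg$ and $Q_BP_+g=0$. Then $P_+g=0$, so $g$
lies in the range of $1-P_+$. It vanishes on $B$, so $g=0$. Thus $Q_BP_+$ is
injective on the range of $Q_C$. For the same reason $Q_AP_+$ is injective on
the range of $Q_B$, and the claim follows.

\subsection{Times Shorter Than $L^2$}

We show that for each $\epsilon>0$ there are $c_0,\tau_0>0$ such that
\begin{equation}\label{eq:step1}
\|T\|_2^2\ge c_0\,t/L\qquad\text{for }(1+\epsilon)l_B\le t\le\tau_0L^2 .
\end{equation}
If not, there is a sequence of pairs $(L,t)$ with $t\ge(1+\epsilon)l_B$,
$t/L^2\to0$ and $\|T\|_2^2/\zeta\to0$. Along it $L\to\infty$ and
$\zeta/L\to0$. Passing to a subsequence, we may assume that
$\zeta\to\zeta_\infty\in(\pi/3,\infty]$.

In the Heisenberg picture, $T$ becomes the restriction $T_o$ to odd functions of
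the ring operator $\chi_A(W)P_0\chi_B(W)P_0\chi_C(W)$. We extend $T_o$ by zero
on even functions, and study it near the wall at $x_0=L/3+1$.

Let $\iota$ be a sequence of contractions from a fixed Hilbert space to
functions supported on $|x-x_0|\le L/4$, with $\|\iota g\|\to\|g\|$. For
uniformly bounded operators, write $O\to O_\infty$ if
$\|O\iota g-\iota O_\infty g\|\to0$ for every $g$. This convergence respects
sums and products, and adjoints of unitaries with a unitary limit.

Suppose that $W\to W_\infty$, where $W_\infty$ is unitary and has no
eigenvalues. Then $\chi_X(W)\to\chi_X(W_\infty)$, because there are
trigonometric polynomials with $|\chi_X-p_1|\le p_2$ and
$\|p_2(W_\infty)g\|$ arbitrarily small. If also $P_0\to P_+$, then
\begin{equation}\label{eq:lim}
\|T_o\iota g\|^2\to\tfrac12\|T_\infty g\|^2,\qquad
T_\infty=\chi_A(W_\infty)P_+\chi_B(W_\infty)P_+\chi_C(W_\infty).
\end{equation}
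The factor $\frac12$ appears because the window $|x-x_0|\le L/4$ is disjoint
from its mirror image.

\emph{Case $\zeta_\infty<\infty$.} For $g\in\ell^2(\mathbb Z)$, let
$\iota g(x)=g(x-x_0)$ in the window. Then $P_0\to P_+$, and Eq.~\eqref{eq:Wt}
gives $W\to\exp[i(\pi/3-\zeta_\infty\sin\hat k)]$. Since $\zeta_\infty>\pi/3$,
each $\chi_X(W_\infty)$ is the indicator of a set of momenta of positive
measure. By Sec.~\ref{sec:hardy}, $T_\infty\neq0$. So $\liminf\|T\|_2>0$, a
contradiction.

\emph{Case $\zeta_\infty=\infty$.} Fix $k$ with $\cos k\ne0$. For
$g\in L^2(\mathbb R)$ define, in the window,
\begin{equation}
\iota_kg(x)=e^{ikx}\sqrt\zeta\int_{(x-x_0)/\zeta}^{(x-x_0+1)/\zeta}g(y)\,dy .
\end{equation}
Then $P_0\to P_+$, and $e^{i\delta x}\to e^{i\pi/3}$ because $\delta\zeta\to0$.
In the variable $\xi=\zeta(\hat k-k)$, the momentum amplitude of $\iota_kg$,
taken about $x_0$, converges in $L^2$ to the Fourier transform of $g$.
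Furthermore,
\begin{equation}
\zeta[\sin(k+\xi/\zeta+\delta/2)-\sin(k+\delta/2)]\to\xi\cos k
\end{equation}
uniformly for bounded $\xi$. Every subsequence therefore has a further
subsequence along which $W\to e^{i(\phi-\xi\cos k)}$ for some phase $\phi$. By
Sec.~\ref{sec:hardy}, the corresponding $T_\infty$ is nonzero.

Choose functions $g_r$ that span a dense subspace of $L^2(\mathbb R)$ and obey
$\sum_r\sup|g_r|^2\le1$. By Eq.~\eqref{eq:lim} and the previous paragraph,
$\liminf\sum_r\|T_o\iota_kg_r\|^2>0$ for each $k$ with $\cos k\ne0$. On the
other hand, the operator
$\sum_r\int_0^{2\pi}\frac{dk}{2\pi}\ket{\iota_kg_r}\bra{\iota_kg_r}$ is diagonal
in $x$, with entries at most $1/\zeta$. Hence
\begin{equation}
\frac{\|T\|_2^2}{\zeta}\ge\int_0^{2\pi}\frac{dk}{2\pi}\sum_r\|T_o\iota_kg_r\|^2 .
\end{equation}
By Fatou's lemma the right side has a positive lower limit. This contradiction
proves Eq.~\eqref{eq:step1}.

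\subsection{Times of Order $L^2$ and Longer}

We now use the standing waves $\psi_n(x)\propto\sin k_nx$, with $k_n=n\delta$
and energies $\cos k_n$. In this basis
\begin{equation}
(Q_X)_{nn'}=\frac1{L+1}\sum_{x\in X}
\big\{\cos[(n-n')\delta x]-\cos[(n+n')\delta x]\big\}.
\end{equation}
Center the indices at some $n$ with $\min(n,L-n)\ge\sqrt L$. As $L\to\infty$ the
second term vanishes, and the first tends to a Fourier coefficient of $\chi_X$.
So $Q_X$ converges entrywise to the convolution operator $\hat Q_X$ on
$\ell^2(\mathbb Z)$ with symbol $\chi_X$. Both are projectors, so the
convergence is strong.

For a sequence of phases $\omega=(\omega_r)_{r\in\mathbb Z}$, viewed as a
diagonal unitary, define
\begin{equation}
F(\omega)=\big\|\hat Q_A\hat P\hat Q_B\hat P\hat Q_C\,e_0\big\|^2,\qquad
\hat P=\omega\hat Q_B\omega^\dagger ,
\end{equation}
where $e_0$ is the unit vector at $r=0$. This is a nonnegative continuous
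function on the compact space of phase sequences with the product topology. Put
$\omega^{(n)}_r=\exp[-it(\cos k_{n+r}-\cos k_n)]$. Along any sequence of such
$(L,n,t)$ for which $L\to\infty$ and $\omega^{(n)}$ converges, strong
convergence gives $\|T\psi_n\|^2-F(\omega^{(n)})\to0$. By compactness this
difference tends to zero uniformly in $n$ and $t$. The $O(\sqrt L)$ excluded
modes are negligible, so
\begin{equation}\label{eq:density}
\frac{\|T\|_2^2}{L}=\frac1L\sum_{n=1}^LF(\omega^{(n)})+o(1),
\qquad\text{uniformly in }t .
\end{equation}

The $l$th forward difference of $-t\cos k_n$ is
\begin{equation}
\alpha_l(n)=-t\,[2\sin(\delta/2)]^l\cos[k_n+l(\delta+\pi)/2].
\end{equation}
Let $F[\alpha_1,\dots,\alpha_j]$ denote the value of $F$ at
$\omega_r=\exp[i\sum_{l\le j}\alpha_l\binom rl]$. If $t\delta^{j+1}\to0$,
Newton's interpolation formula shows that
$F(\omega^{(n)})=F[\alpha_1(n),\dots,\alpha_j(n)]+o(1)$, uniformly in $n$.

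First take $t=\tau L^2$ with $0<\tau\le\tau_0$. By Eqs.~\eqref{eq:step1} and
\eqref{eq:density}, for large $L$ some $n$ has $F(\omega^{(n)})\ge c_0\tau/2$.
Passing to a limit point, we find that
\begin{equation}\label{eq:seed}
\text{for every }\tau\in(0,\tau_0]\text{ there are }\alpha_1,\alpha_2
\text{ with }|\alpha_2|\le\pi^2\tau\text{ and }F[\alpha_1,\alpha_2]>0 .
\end{equation}

Now suppose that $\|T\|_2^2/L\to0$ along a sequence with $L\to\infty$ and
$\tau_0L^2\le t\le L^p$. After passing to a subsequence, there is an integer
$j\ge1$ such that $t\delta^j\to\infty$ and $t\delta^{j+1}\to\tau'<\infty$, with
$\tau'>0$ if $j=1$. We show below that the points
$(k_n,\alpha_1(n),\dots,\alpha_j(n))$ become uniformly distributed in
$[0,\pi]\times(\mathbb R/2\pi\mathbb Z)^j$. Equation~\eqref{eq:density} then
gives
\begin{equation}\label{eq:limit}
\frac{\|T\|_2^2}L\to\int_0^\pi\frac{dk}\pi\int\frac{d^j\alpha}{(2\pi)^j}\,
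F\big[\alpha_1,\dots,\alpha_j,\,-\tau'\cos\big(k+(j+1)\pi/2\big)\big].
\end{equation}
If $j=1$, the last argument takes every value in $[-\tau',\tau']$. If $j\ge2$,
it vanishes at some $k\in[0,\pi]$. In either case Eq.~\eqref{eq:seed} shows that
the integrand is positive somewhere. It is continuous and nonnegative, so the
integral is positive, a contradiction. Together with Eq.~\eqref{eq:step1}, this
proves Eq.~\eqref{eq:growth}.

It remains to check the uniform distribution. A nonzero integer combination of
$\alpha_1(n),\dots,\alpha_j(n)$ has the form $\rho\cos(k_n+\beta)$. Its
amplitude $\rho$ is of order $t\delta^l$, where $l$ is the lowest index that
occurs. Thus $\rho\to\infty$, and $\rho=O(L^q)$ for some integer $q$. By Weyl's
criterion~\cite{KN}, it suffices to show that for all such $\rho$, all phases
$\beta$ and every fixed interval $I\subset[0,\pi]$,
\begin{equation}\label{eq:weyl}
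\delta\sum_{k_n\in I}e^{i\rho\cos(k_n+\beta)}\to0 .
\end{equation}
We use induction on $q$, and may assume that $\rho\delta$ has a limit
$\gamma\in[0,\infty]$.

If $\gamma=0$, the sum differs by $O(\rho\delta)$ from the corresponding
integral, which is $O(\rho^{-1/2})$ by stationary phase.

If $0<\gamma<\infty$, the phase is asymptotically linear on blocks of $b$
consecutive terms, for any fixed $b$. The upper limit of the modulus of the sum
is then at most $\int_0^{2\pi}|b^{-1}\sum_{r=1}^be^{-i\gamma r\sin k}|\,dk$.
This tends to zero as $b\to\infty$, by dominated convergence. These two cases
cover $q=1$.

If $\gamma=\infty$, we use van der Corput's inequality~\cite{KN}. It implies
that the average of unimodular terms $a_n$ tends to zero if, for every fixed
$r\ge1$, the average of $a_{n+r}\bar a_n$ does. Here $a_{n+r}\bar a_n$ has the
form of the summand in Eq.~\eqref{eq:weyl}, with amplitude
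$2\rho\sin(r\delta/2)$. That amplitude tends to infinity and is $O(L^{q-1})$, so
the induction hypothesis applies. This completes the proof.

\end{document}
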